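\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rtr}{\rho^{\mathrm{tr}}}
\newcommand{\rul}{\rho^{\mathrm{ul}}}
\newcommand{\rdl}{\rho^{\mathrm{dl}}}

\begin{document}

\title{The Unlimited Capacity of Massive MIMO\\ Follows From One Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pilot contamination does not bound the capacity of a Massive MIMO network when the users that share a pilot have asymptotically linearly independent covariance matrices. Bj\"ornson, Hoydis, and Sanguinetti established this by computing the large-antenna limit of the SINR of multicell MMSE combining. In this paper, we give a short proof in which no such limit is computed. We draw the interfering symbols at random and evaluate one Gaussian integral in two orders. One order produces the SINR, and the other produces a determinant that is exponentially large in the number of antennas. This shows that the SINR grows linearly, except with exponentially small probability. The same bound yields the corresponding theorems for the downlink and for base stations that only know the diagonals of the covariance matrices.
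\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, pilot contamination, multicell MMSE processing, spatial correlation, outage probability, method of mixtures.
\end{IEEEkeywords}

\section{Introduction}

A base station (BS) with many antennas can separate user equipments (UEs) only as well as it knows their channels. Since pilots are reused across cells, the channel estimates of different UEs are computed from the same observation. With uncorrelated fading and maximum ratio processing, this \emph{pilot contamination} keeps the spectral efficiency (SE) bounded as the number $M$ of antennas grows \cite{Marzetta}. Bj\"ornson, Hoydis, and Sanguinetti \cite{BHS} showed that the bound disappears if multicell minimum mean squared error (M-MMSE) combining is used and the pilot-sharing UEs have asymptotically linearly independent covariance matrices. Their main theorem \cite[Th.~4]{BHS} states that the uplink signal-to-interference-and-noise ratio (SINR) then diverges almost surely (a.s.), and that the SE diverges with it. A tutorial account is given in \cite{SBH}.

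The existing arguments can be sorted into two categories. The first category computes a deterministic equivalent of the SINR. The proof in \cite{BHS} expands the SINR by repeated use of the matrix inversion lemma, and replaces each quadratic form by a trace using the trace lemma of random matrix theory. It then shows that a Gram matrix stays invertible and that a Schur complement stays positive. The second category replaces M-MMSE by a combiner that is a deterministic matrix times the pilot observation. This is the bilinear equalizer of Neumann, Wiese, Joham, and Utschick \cite{NWJU}, which gives the shortest earlier route to an unbounded SE that we know of. It evaluates a use-and-then-forget SINR through Gaussian fourth moments, optimizes it in Kronecker form, applies the matrix inversion lemma, and bounds an inverse Gram matrix. That SINR is deterministic, and the M-MMSE SINR is given a separate asymptotic analysis in \cite{NWJU}. The recent work \cite{DISC} combines the two categories by optimizing a deterministic equivalent over bilinear equalizers.

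We prove the theorem without these steps. The proof needs no trace lemma or other law of large numbers, no fourth moments, no Gram matrix, and no auxiliary combiner. It uses the formula for the Gaussian density twice, followed by Markov's inequality and the Borel--Cantelli lemma, and is given in full in Appendix~B. The outcome is an exponential outage bound at finite $M$, which is stronger than \cite[Th.~4]{BHS}. We also deduce the multicell downlink and diagonal-knowledge theorems \cite[Ths.~5 and~6]{BHS}, whose proofs are only indicated in \cite{BHS}.

The tools are classical. The Gaussian formula goes back at least to Turin \cite{Turin} and underlies the determinant criterion for space-time codes \cite{Tarokh}. Averaging an exponential bound over a Gaussian parameter, at the cost of a determinant, is the method of mixtures \cite{PKL,APS}, and Gaussian smoothing is used for lower tails of random quadratic forms in \cite{Oliveira}. The mean squared error (MSE), through which we reach the downlink, was used to study pilot contamination in \cite{NJU}. Our contribution is the observation that, with the interfering symbols as the mixing parameter, the mixture produces the M-MMSE SINR itself.

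Section~\ref{sec:two} explains the idea for two UEs. Section~\ref{sec:multi} states the general results, and Section~\ref{sec:concl} concludes.

\subsubsection*{Notation}
We write $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\vect{A}\succeq\vect{B}$ when $\vect{A}-\vect{B}$ is positive semi-definite. Gaussian vectors are circularly symmetric about their mean, and $\CN(\vect{m},\vect{P})$ has mean $\vect{m}$ and possibly singular covariance $\vect{P}$. The constants in $O(\cdot)$ do not depend on $M$.

\section{SINR Growth in a Two-User Scenario}\label{sec:two}

This section is an illustration, and the proofs do not rely on it. Two UEs with covariance matrices $\vect{R}_1,\vect{R}_2$ send the same pilot. The BS observes $\vect{y}\sim\CN(\vect{0},\vect{Q})$ and forms the estimates $\hh_l=\vect{R}_l\vect{Q}^{-1}\vect{y}$. With MMSE combining, UE~1 has the SINR
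\[
\gamma=\hh_1^{\Ht}\big(\hh_2\hh_2^{\Ht}+\vect{Z}\big)^{-1}\hh_1,
\]
where the deterministic matrix $\vect{Z}$ accounts for noise and estimation errors.

Let UE~1 send the symbol $1$ and UE~2 an independent symbol $x\sim\CN(0,1)$, and consider
\[
\vect{z}=\vect{Z}^{-1/2}(\hh_1+x\hh_2)=\vect{Z}^{-1/2}\vect{X}\vect{Q}^{-1}\vect{y},
\]
where $\vect{X}=\vect{R}_1+x\vect{R}_2$. This vector is Gaussian for fixed $\vect{y}$, and also for fixed $x$. Evaluating $\E\{e^{-\|\vect{z}\|^2}\}$ in both ways with Lemma~\ref{lem:gauss} in Appendix~A gives the identity
\begin{equation}\label{eq:two}
\E\bigg\{\frac{e^{-\gamma}}{1+\hh_2^{\Ht}\vect{Z}^{-1}\hh_2}\bigg\}
=\E\bigg\{\frac{1}{\det(\vect{I}+\vect{Z}^{-1}\vect{X}\vect{Q}^{-1}\vect{X}^{\Ht})}\bigg\}.
\end{equation}
The fading has disappeared from the right-hand side. If no value of $x$ makes $\vect{X}$ small, that side decays exponentially in $M$. The denominator on the left is only of order $M$, so the decay must come from $e^{-\gamma}$.

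\begin{example}
As in \cite[Ex.~1]{BHS}, let $\vect{R}_2=\vect{I}$ and let $\vect{R}_1$ be diagonal, with half of its diagonal entries equal to $2$ and the rest equal to $1$. For every $x$, one of $|2+x|$ and $|1+x|$ is at least $1/2$. If $\vect{Z},\vect{Q}\preceq b\vect{I}$, then \eqref{eq:two} is at most $(1+\frac{1}{4b^2})^{-M/2}$. In contrast, if $\vect{R}_1=\eta\vect{R}_2$, then $\vect{X}$ vanishes at $x=-\eta$ and the interferer can cancel the desired signal.
\end{example}

\section{SINR Growth in Multicell Massive MIMO}\label{sec:multi}

We use the model of \cite[Sec.~III]{BHS}. There are $L$ cells with $K$ UEs each, and $N=LK$ is fixed. The channels $\vect{h}_{jli}\sim\CN(\vect{0},\vect{R}_{jli})$ from UE~$i$ in cell~$l$ to the $M$ antennas of BS~$j$ are independent. Each coherence block has $\tau_c$ channel uses, of which $\tau_p=K<\tau_c$ carry pilots. The normalized pilot, uplink, and downlink powers $\rtr,\rul,\rdl>0$ are fixed. UE~$i$ of every cell sends pilot~$i$, on which BS~$j$ observes
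\[
\vect{y}_{ji}=\sum_{l=1}^L\vect{h}_{jli}+\frac{\vect{n}_{ji}}{\sqrt{\rtr}}\sim\CN(\vect{0},\vect{Q}_{ji}).
\]
Here, $\vect{n}_{ji}\sim\CN(\vect{0},\vect{I})$ is independent noise and $\vect{Q}_{ji}=\sum_l\vect{R}_{jli}+\vect{I}/\rtr$. The MMSE estimate $\hh_{jli}=\vect{R}_{jli}\vect{Q}_{ji}^{-1}\vect{y}_{ji}$ has covariance $\boldsymbol{\Phi}_{jli}=\vect{R}_{jli}\vect{Q}_{ji}^{-1}\vect{R}_{jli}$. Its error is independent of the observations and has covariance $\vect{R}_{jli}-\boldsymbol{\Phi}_{jli}\succeq\vect{0}$.

\subsection{Uplink Transmission}

Define $\vect{Z}_j=\sum_{l,i}(\vect{R}_{jli}-\boldsymbol{\Phi}_{jli})+\vect{I}/\rul$ and
\[
\vect{B}_{jk}=\sum_{(l,i)\ne(j,k)}\hh_{jli}\hh_{jli}^{\Ht}+\vect{Z}_j .
\]
The M-MMSE combiner of UE~$k$ in cell~$j$ is
\begin{equation}\label{eq:v}
\vect{v}_{jk}=\big(\vect{B}_{jk}+\hh_{jjk}\hh_{jjk}^{\Ht}\big)^{-1}\hh_{jjk}.
\end{equation}
It is parallel to $\vect{B}_{jk}^{-1}\hh_{jjk}$, so its instantaneous SINR is
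\begin{equation}\label{eq:gamma}
\gamma_{jk}^{\rm ul}=\frac{|\vect{v}_{jk}^{\Ht}\hh_{jjk}|^2}{\vect{v}_{jk}^{\Ht}\vect{B}_{jk}\vect{v}_{jk}}=\hh_{jjk}^{\Ht}\vect{B}_{jk}^{-1}\hh_{jjk}.
\end{equation}
The associated SE, a standard lower bound on the ergodic capacity, is $\mathsf{SE}_{jk}^{\rm ul}=(1-\frac{\tau_p}{\tau_c})\E\{\log_2(1+\gamma_{jk}^{\rm ul})\}$.

The following are Assumptions~4 and~5 of \cite{BHS}, except that the lower bound on the traces is not needed.

\begin{assumption}\label{as:norm}
For all $j,l,i$, $\limsup_M\|\vect{R}_{jli}\|_2<\infty$.
\end{assumption}

\begin{assumption}\label{as:indep}
For all $j,k$ and $l'=1,\ldots,L$,
\[
\liminf_M\ \inf_{\boldsymbol{\lambda}\in\mathbb{R}^L:\,\lambda_{l'}=1}\ \frac1M\Big\|\sum_{l=1}^L\lambda_l\vect{R}_{jlk}\Big\|_F^2>0 .
\]
\end{assumption}

Hence, there are constants $b,c>0$ and $M_0$ such that, for all $M\ge M_0$ and all $j,k$,
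\begin{gather}
\sum_{l,i}\|\vect{R}_{jli}\|_2+\max\Big(\frac1{\rtr},\frac1{\rul}\Big)\le b,\label{eq:b}\\
\Big\|\sum_{l}\lambda_l\vect{R}_{jlk}\Big\|_F^2\ge cM\quad\text{if $\boldsymbol{\lambda}\in\mathbb{R}^L$ has an entry $1$}.\label{eq:c}
\end{gather}
We set $\kappa=c\ln(2)/b^2$ and can now state the main result.

\begin{theorem}\label{th:ul}
Under Assumptions~\ref{as:norm} and~\ref{as:indep}, M-MMSE combining satisfies
\begin{equation}\label{eq:tail}
\Pr\{\gamma_{jk}^{\rm ul}\le t\}\le(M+2)\,e^{-(\kappa M-t)/N}
\end{equation}
for all $M\ge M_0$ and $t\in\mathbb{R}$. Consequently, $\liminf_M\gamma_{jk}^{\rm ul}/M\ge\kappa$ a.s., and $\mathsf{SE}_{jk}^{\rm ul}\ge(1-\frac{\tau_p}{\tau_c})\log_2M-O(1)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

In particular, $\gamma_{jk}^{\rm ul}\to\infty$ a.s.\ and $\mathsf{SE}_{jk}^{\rm ul}\to\infty$ for every UE, which is \cite[Th.~4]{BHS}. The a.s.\ statement holds however the channels for different $M$ are coupled. The growth of the SE is exact up to the $O(1)$ term, by Jensen's inequality and $\E\{\gamma_{jk}^{\rm ul}\}\le\rul\E\{\|\hh_{jjk}\|^2\}\le\rul bM$.

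\begin{remark}\label{rem:weak}
It is pointed out in \cite{BHS,SBH} that the interferers may be linearly dependent among themselves. Our proof covers this case as well: if Assumption~\ref{as:indep} holds only for $l'=j$, then $\gamma_{jk}^{\rm ul}$ still diverges a.s., and so does $\mathsf{SE}_{jk}^{\rm ul}$. The required change is given in Appendix~E.
\end{remark}

\subsection{Downlink Transmission}

BS~$j$ precodes with $\vect{w}_{jk}=\vect{v}_{jk}/\sqrt{\E\{\|\vect{v}_{jk}\|^2\}}$, which has unit average power. The downlink SE is $\mathsf{SE}_{jk}^{\rm dl}=(1-\frac{\tau_p}{\tau_c})\log_2(1+\gamma_{jk}^{\rm dl})$, where
\begin{equation}\label{eq:dl}
\gamma_{jk}^{\rm dl}=\frac{|\E\{\vect{h}_{jjk}^{\Ht}\vect{w}_{jk}\}|^2}
{\sum\limits_{l,i}\E\{|\vect{h}_{ljk}^{\Ht}\vect{w}_{li}|^2\}-|\E\{\vect{h}_{jjk}^{\Ht}\vect{w}_{jk}\}|^2+\frac1{\rdl}} .
\end{equation}

\begin{theorem}\label{th:dl}
Under Assumptions~\ref{as:norm} and~\ref{as:indep}, the precoders obtained from \eqref{eq:v} give $\liminf_M\gamma_{jk}^{\rm dl}/M>0$. Hence, $\mathsf{SE}_{jk}^{\rm dl}\to\infty$.
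\end{theorem}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

This contains \cite[Th.~5]{BHS}. The downlink needs no asymptotic analysis of its own, because every interference term in \eqref{eq:dl} is, up to normalization, a term in the uplink MSE of some UE.

\subsection{Processing With Diagonal Covariance Knowledge}

Let $\vect{D}_{jli}$ and $\boldsymbol{\Lambda}_{ji}$ be the diagonal parts of $\vect{R}_{jli}$ and $\vect{Q}_{ji}$. In this subsection, the BS uses the element-wise estimates $\hh_{jli}=\vect{D}_{jli}\boldsymbol{\Lambda}_{ji}^{-1}\vect{y}_{ji}$ and the combiner
\begin{equation}\label{eq:vdiag}
\vect{v}_{jk}=\Big(\sum_{l,i}\hh_{jli}\hh_{jli}^{\Ht}+\vect{S}_j\Big)^{-1}\hh_{jjk}.
\end{equation}
We allow any deterministic, diagonal, positive definite $\vect{S}_j$ for which $\|\vect{S}_j\|_2$ and $\|\vect{S}_j^{-1}\|_2$ are $O(1)$. This includes the choice $\vect{S}_j=\sum_{l,i}(\vect{D}_{jli}-\vect{D}_{jli}\boldsymbol{\Lambda}_{ji}^{-1}\vect{D}_{jli})+\vect{I}/\rul$ of \cite{BHS}.\footnote{The multicell estimates in \cite{BHS} carry an extra constant factor. Such a factor amounts to rescaling $\vect{S}_j$ and $\vect{v}_{jk}$, so it is also covered.} The uplink SE is now $(1-\frac{\tau_p}{\tau_c})\log_2(1+\underline{\gamma}_{jk}^{\rm ul})$, with the use-and-then-forget SINR
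\begin{equation}\label{eq:uatf}
\underline{\gamma}_{jk}^{\rm ul}=\frac{|m_{jk}|^2}
{\sum\limits_{l,i}\E\{|\vect{v}_{jk}^{\Ht}\vect{h}_{jli}|^2\}-|m_{jk}|^2+\frac{\nu_{jk}}{\rul}},
\end{equation}
where $m_{jk}=\E\{\vect{v}_{jk}^{\Ht}\vect{h}_{jjk}\}$ and $\nu_{jk}=\E\{\|\vect{v}_{jk}\|^2\}$.

\begin{assumption}\label{as:diag}
Assumption~\ref{as:indep} holds with $\vect{D}_{jlk}$ in place of $\vect{R}_{jlk}$.
\end{assumption}

\begin{theorem}\label{th:diag}
Under Assumptions~\ref{as:norm} and~\ref{as:diag}, the combiners \eqref{eq:vdiag} give $\liminf_M\underline{\gamma}_{jk}^{\rm ul}/M>0$, and the corresponding precoders give $\liminf_M\gamma_{jk}^{\rm dl}/M>0$. Hence, both SEs diverge.
\end{theorem}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

This contains \cite[Th.~6]{BHS}. The two-user results \cite[Ths.~1--3]{BHS} follow from our three theorems by taking $L=2$, $K=1$, and $\vect{R}_{jl1}=\vect{R}_l$ for both $j$.

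\section{Conclusions and Implications}\label{sec:concl}

We have derived the unlimited capacity of Massive MIMO by exchanging the order of two Gaussian averages. The independence assumption enters at a single point, where it says that no choice of interfering symbols can cancel the covariance matrix of the desired UE. The resulting bound also shows that, for any fixed SINR target, the outage probability decays exponentially in $M$ despite pilot contamination.

The constant $\kappa$ is conservative. Our argument does not identify the deterministic equivalent of $\gamma_{jk}^{\rm ul}/M$, which the proof in \cite{BHS} obtains as an intermediate step and which remains the better tool for predicting performance numerically.

\section*{Appendix A -- The Gaussian Integral}

\begin{lemma}\label{lem:gauss}
If $\vect{z}\sim\CN(\vect{m},\vect{P})$, then
\[
\E\{e^{-\|\vect{z}\|^2}\}=\frac{\exp\big(-\vect{m}^{\Ht}(\vect{I}+\vect{P})^{-1}\vect{m}\big)}{\det(\vect{I}+\vect{P})}.
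\]
\end{lemma}
\begin{IEEEproof}
Let $\vect{n}\sim\CN(\vect{0},\vect{I})$ be independent of $\vect{z}\in\mathbb{C}^M$. Both sides equal $\pi^M$ times the density of $\vect{z}+\vect{n}$ at the origin: the left one by conditioning on $\vect{z}$, and the right one because $\vect{z}+\vect{n}\sim\CN(\vect{m},\vect{I}+\vect{P})$.
\end{IEEEproof}

\section*{Appendix B -- Proof of Theorem~\ref{th:ul}}

Drop the BS index, and write $\gamma=\gamma_{jk}^{\rm ul}$ and $\vect{a}_i=\vect{Q}_i^{-1}\vect{y}_i\sim\CN(\vect{0},\vect{Q}_i^{-1})$. The model and \eqref{eq:b} give:
\begin{itemize}
\item[(i)] $\hh_{li}=\vect{R}_{li}\vect{a}_i$, where $\vect{R}_{li}$ is Hermitian and the $\vect{a}_i$ are independent zero-mean Gaussian vectors with $\Cov(\vect{a}_i)\succeq\vect{I}/b$;
\item[(ii)] $\vect{0}\prec\vect{Z}\preceq b\vect{I}$, $\sum_l\|\vect{R}_{lk}\|_2\le b$, and $\sum_{l,i}\E\{\|\hh_{li}\|^2\}\le bM$.
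\end{itemize}
Set $x_{jk}=1$, draw the other $N-1$ symbols $x_{li}\sim\CN(0,1)$ independently of each other and of the estimates, and define
\[
\vect{z}=\frac1{\sqrt b}\sum_{l,i}x_{li}\hh_{li}.
\]

\emph{1) Fix the estimates.} Then $\vect{z}$ is Gaussian with mean $\vect{m}=\hh_{jk}/\sqrt b$ and covariance $\vect{P}=\frac1b\sum_{(l,i)\ne(j,k)}\hh_{li}\hh_{li}^{\Ht}$. Since $\vect{Z}\preceq b\vect{I}$, \eqref{eq:gamma} gives $\vect{m}^{\Ht}(\vect{I}+\vect{P})^{-1}\vect{m}\le\gamma$. Since $\vect{P}$ has rank at most $N-1$, we have $\det(\vect{I}+\vect{P})\le Y^{N-1}$ with $Y=1+\tr(\vect{P})$. Lemma~\ref{lem:gauss} therefore yields
\begin{equation}\label{eq:lower}
\E\{e^{-\|\vect{z}\|^2}\}\ge\E\{e^{-\gamma}\,Y^{1-N}\}.
\end{equation}

\emph{2) Fix the symbols.} Choose $l'$ to maximize $|x_{l'k}|$, so that $|x_{l'k}|\ge1$, and let
\[
\vect{T}=\frac1b\sum_l\frac{x_{lk}}{x_{l'k}}\vect{R}_{lk}.
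\]
By (i), $\vect{z}$ is a sum of independent zero-mean Gaussian vectors, one for each pilot. The one for pilot $k$ is $\sqrt b\,x_{l'k}\vect{T}\vect{a}_k$, so $\Cov(\vect{z})\succeq\vect{T}\vect{T}^{\Ht}$. The coefficients $x_{lk}/x_{l'k}$ have modulus at most $1$, so $\|\vect{T}\|_2\le1$. One of them equals $1$, so \eqref{eq:c} applied to their real parts gives
\[
\|\vect{T}\|_F^2\ge\big\|\tfrac12(\vect{T}+\vect{T}^{\Ht})\big\|_F^2\ge cM/b^2 .
\]
Applying $1+\sigma\ge2^{\sigma}$, valid for $\sigma\in[0,1]$, to the eigenvalues of $\vect{T}\vect{T}^{\Ht}$ shows that $\det(\vect{I}+\vect{T}\vect{T}^{\Ht})\ge2^{\|\vect{T}\|_F^2}\ge e^{\kappa M}$. This holds for all symbol values, so Lemma~\ref{lem:gauss} yields
\begin{equation}\label{eq:upper}
\E\{e^{-\|\vect{z}\|^2}\}\le e^{-\kappa M}.
\end{equation}

\emph{3) Compare.} Let $s=e^{(\kappa M-\gamma)/N}$. By \eqref{eq:lower} and \eqref{eq:upper}, $\E\{s^NY^{1-N}\}\le1$, and by (ii), $\E\{Y\}\le M+1$. The cases $s\le Y$ and $s>Y$ show that $s\le Y+s^NY^{1-N}$. Hence, $\E\{s\}\le M+2$, and Markov's inequality gives \eqref{eq:tail}.

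For $t=\kappa M-3N\ln(M+2)$, the bound in \eqref{eq:tail} equals $(M+2)^{-2}$, which is summable. The Borel--Cantelli lemma gives $\liminf_M\gamma/M\ge\kappa$ a.s. For $t=\kappa M/2$, the bound equals $p_M=(M+2)e^{-\kappa M/(2N)}$, so
\[
\E\{\log_2(1+\gamma)\}\ge(1-p_M)\log_2(1+\kappa M/2),
\]
which is $\log_2M-O(1)$. \hfill\IEEEQED

\section*{Appendix C -- Proof of Theorem~\ref{th:dl}}

For arbitrary combiners, define $m_{jk}$ and $\nu_{jk}$ as in \eqref{eq:uatf}, and define the uplink MSE
\begin{multline*}
\varepsilon_{jk}=\E\{|\vect{v}_{jk}^{\Ht}\vect{h}_{jjk}-1|^2\}\\
+\sum_{(l,i)\ne(j,k)}\E\{|\vect{v}_{jk}^{\Ht}\vect{h}_{jli}|^2\}+\frac{\nu_{jk}}{\rul}.
\end{multline*}

\begin{lemma}\label{lem:mse}
Suppose that \eqref{eq:b} holds and that $\varepsilon_{jk}\le A/M\le1/4$ for all $j,k$. Then,
\[
\underline{\gamma}_{jk}^{\rm ul}\ge\frac{M}{4A},\qquad
\gamma_{jk}^{\rm dl}\ge\frac{M}{4A\rul(4AbN+1/\rdl)} .
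\]
\end{lemma}
\begin{IEEEproof}
Since $|m_{jk}-1|^2\le\varepsilon_{jk}\le1/4$, we have $|m_{jk}|^2\ge1/4$. The denominator of \eqref{eq:uatf} is $\varepsilon_{jk}-|m_{jk}-1|^2\le A/M$, which proves the first bound.

The Cauchy--Schwarz inequality gives $|m_{jk}|^2\le\nu_{jk}bM$. Hence, for all $j,k$,
\[
\frac1{4bM}\le\nu_{jk}\le\frac{\rul A}{M}.
\]
The numerator of \eqref{eq:dl} is thus $|m_{jk}|^2/\nu_{jk}\ge M/(4A\rul)$. In the denominator, each term with $(l,i)\ne(j,k)$ equals $\E\{|\vect{v}_{li}^{\Ht}\vect{h}_{ljk}|^2\}/\nu_{li}\le\varepsilon_{li}/\nu_{li}\le4Ab$. What remains, apart from $1/\rdl$, is the variance of $\vect{v}_{jk}^{\Ht}\vect{h}_{jjk}$ divided by $\nu_{jk}$, which is also at most $4Ab$.
\end{IEEEproof}

Now consider \eqref{eq:v} and drop all indices. Since $(\vect{B}+\hh\hh^{\Ht})\vect{B}^{-1}\hh=(1+\gamma)\hh$, we have $\vect{v}=\vect{B}^{-1}\hh/(1+\gamma)$, and thus
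\begin{equation}\label{eq:rankone}
1-\hh^{\Ht}\vect{v}=\frac1{1+\gamma},\qquad \vect{v}^{\Ht}\vect{B}\vect{v}=\frac{\gamma}{(1+\gamma)^2}.
\end{equation}
Averaging first over the estimation errors, which are independent of the estimates, gives
\[
\varepsilon=\E\big\{|1-\hh^{\Ht}\vect{v}|^2+\vect{v}^{\Ht}\vect{B}\vect{v}\big\}
=\E\Big\{\frac1{1+\gamma}\Big\}\le\frac{2}{\kappa M}+p_M,
\]
where the last step is \eqref{eq:tail} with $t=\kappa M/2$. This is $O(1/M)$ for every UE, so Lemma~\ref{lem:mse} applies for large $M$. \hfill\IEEEQED

\section*{Appendix D -- Proof of Theorem~\ref{th:diag}}

By Lemma~\ref{lem:mse}, it suffices to show that $\varepsilon_{jk}=O(1/M)$. Drop the BS index, label the UEs by $u=1,\ldots,N$, and let $d$ be the desired UE. Let $\hat{\vect{H}}$ and $\tilde{\vect{H}}$ have the columns $\hh_u$ and $\tilde{\vect{h}}_u=\vect{h}_u-\hh_u$. All these columns have covariance matrices of bounded spectral norm, since $\vect{0}\preceq\vect{D}_{li}\boldsymbol{\Lambda}_i^{-1}\preceq\vect{I}$. Define $\vect{C}=\hat{\vect{H}}\hat{\vect{H}}^{\Ht}+\vect{S}$ and $\mu_u=\hh_u^{\Ht}(\vect{C}-\hh_u\hh_u^{\Ht})^{-1}\hh_u$.

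Appendix~B used only (i), (ii), and \eqref{eq:c}, and it did not matter which cell the UE belongs to. With other constants, these properties hold for $\vect{D}_{li}$, $\vect{S}$, and $\vect{a}_i=\boldsymbol{\Lambda}_i^{-1}\vect{y}_i$ in place of $\vect{R}_{li}$, $\vect{Z}$, and $\vect{Q}_i^{-1}\vect{y}_i$, because $\boldsymbol{\Lambda}_i^{-1}\vect{Q}_i\boldsymbol{\Lambda}_i^{-1}\succeq\vect{I}/(\rtr b^2)$. Hence, there is a $\kappa'>0$ such that the event $\mathcal{F}=\{\min_u\mu_u\le\kappa'M/2\}$ has exponentially small probability.

The matrix $\boldsymbol{\Gamma}=\vect{I}-\hat{\vect{H}}^{\Ht}\vect{C}^{-1}\hat{\vect{H}}$ is positive semi-definite, since $\hat{\vect{H}}\hat{\vect{H}}^{\Ht}\preceq\vect{C}$. By the computation in \eqref{eq:rankone}, its diagonal entries are $1/(1+\mu_u)$. Let $\vect{e}_u$ be the $u$th unit vector and $\vect{g}=\boldsymbol{\Gamma}\vect{e}_d=\vect{e}_d-\hat{\vect{H}}^{\Ht}\vect{v}$. Then $\|\vect{g}\|\le\tr(\boldsymbol{\Gamma})$, which is always at most $N$, and at most $2N/(\kappa'M)$ outside $\mathcal{F}$. From $\vect{C}\vect{v}=\hh_d$ we get $\vect{v}=\vect{S}^{-1}\hat{\vect{H}}\vect{g}$, and thus
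\[
\vect{v}^{\Ht}(\hat{\vect{H}}+\tilde{\vect{H}})-\vect{e}_d^{\Ht}=\vect{g}^{\Ht}\big(\hat{\vect{H}}^{\Ht}\vect{S}^{-1}\tilde{\vect{H}}-\vect{I}\big).
\]
It follows that $\varepsilon_{jk}\le\E\{\|\vect{g}\|^2W\}$, where
\[
W=\|\hat{\vect{H}}^{\Ht}\vect{S}^{-1}\tilde{\vect{H}}-\vect{I}\|_F^2+\|\vect{S}^{-1}\hat{\vect{H}}\|_F^2/\rul .
\]

Each entry of $\hat{\vect{H}}^{\Ht}\vect{S}^{-1}\tilde{\vect{H}}$ has zero mean. Indeed, $\vect{S}$ is diagonal, every estimate at a given antenna is a multiple of a pilot observation at that antenna, and the element-wise errors at that antenna are uncorrelated with all those observations. For zero-mean jointly Gaussian $\vect{p},\vect{q}$, the complex Gaussian moment theorem \cite{Reed} gives
\[
\E\{|\vect{p}^{\Ht}\vect{q}|^2\}=|\E\{\vect{p}^{\Ht}\vect{q}\}|^2+\tr\big(\Cov(\vect{p})\Cov(\vect{q})\big).
\]
Taking $\vect{p}=\vect{S}^{-1}\hh_{u'}$ and $\vect{q}=\tilde{\vect{h}}_u$ shows that $\E\{W\}=O(M)$. Moreover, $W=O(1+U^2)$, where $U=\|\hat{\vect{H}}\|_F^2+\|\tilde{\vect{H}}\|_F^2$ is a sum of $2NM$ squared magnitudes of Gaussian variables with bounded variance. Minkowski's inequality gives $\E\{U^4\}=O(M^4)$, so $\E\{W^2\}=O(M^4)$. Splitting according to $\mathcal{F}$, we conclude that
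\[
\varepsilon_{jk}\le\Big(\frac{2N}{\kappa'M}\Big)^{2}\E\{W\}+N^2\sqrt{\Pr\{\mathcal{F}\}\,\E\{W^2\}},
\]
which is $O(1/M)$. \hfill\IEEEQED

\section*{Appendix E -- Proof of Remark~\ref{rem:weak}}

Now \eqref{eq:c} is available only for $\lambda_j=1$. In Step~2 of Appendix~B, apply it to the real parts of the symbols $x_{lk}$ themselves. This gives $\|\vect{T}\|_F^2\ge cM/(b^2\xi)$ with $\xi=|x_{l'k}|^2$. For $r=\sqrt{\kappa M}\ge1$, we have $\Pr\{\xi>r\}\le(L-1)e^{-r}$, so \eqref{eq:upper} becomes
\[
\E\{e^{-\|\vect{z}\|^2}\}\le\E\{e^{-\kappa M/\xi}\}\le Le^{-r}.
\]
Step~3 then gives \eqref{eq:tail} with $\kappa M$ replaced by $r-\ln L$. For $t=r/2$, this bound is summable in $M$, which proves both claims. \hfill\IEEEQED

\end{document}
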